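\documentclass[abstract]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\roof}{roof}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\pto}{\rightsquigarrow}

\title{Natural morphisms of constructible sheaves are obvious}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
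We determine all natural morphisms between two functors composed from the six operations on constructible sheaves, \'etale or complex, on algebraic varieties. Here ``natural'' means compatible with an auxiliary parameter variety, and nothing is assumed about how the morphism was built. Every such morphism is obvious: it is a finite composite of units, counits, maps of kernels, and inverses of invertible composites of these. The morphisms between two given functors form a finite-dimensional vector space, the cohomology of one explicit complex, and a diagram of them commutes as soon as it commutes on a single test object. No properness, smoothness or base change hypothesis is needed.
\end{abstract}

A geometer who has constructed two maps between the same pair of sheaves seldom doubts that they agree, at worst up to a sign. This confidence rests on two separate beliefs. One is that formal manipulation produces very few maps. The other is that any natural map, even one defined through resolutions, residues or cycles, could have been produced by formal manipulation. Coherence theorems address the first belief, and only for the maps they are designed to handle. In this paper we prove a precise form of both, for the six operations on constructible sheaves.

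Our starting point is the theorem of Reich \cite{Re}, in the tradition of Kelly and Mac~Lane \cite{KM}. It says that, under suitable hypotheses, there is at most one formally constructed map between two composites of functors $f^*$ and $f_*$. The proof replaces each composite by a single correspondence, its roof. Reich leaves the remaining operations open, as did Fausk, Hu and May \cite{FHM}, and he names two obstacles. A functor like $f_*g_!$ has no roof. And maps built by homological algebra, such as those compared by Conrad \cite{Co}, lie outside the formal class altogether.

Later work has organized the compatibilities among $f^*$, $f_!$ and $\otimes$ by means of categories of correspondences and kernels \cite{GR,Ho,HM,CLL}. There the other three operations enter as right adjoints. Maps between functors given by kernels are well understood once parameters are allowed \cite[Appendix~B]{AG}, but a word that alternates left and right adjoints generally has no kernel. Freely adjoined adjoints are described in \cite{DPP}, which concerns formal maps only. We know of no earlier description of all natural morphisms between arbitrary words, nor of a proof that they form a finite-dimensional space.

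We overcome the first obstacle by giving every word a roof which carries a flag of subvarieties. Two such flags can be made to lie on the same chain of open sets, at the cost of some extra copies of~$\PP^1$. We overcome the second by approximating a functor, through a tower of blow-ups, by functors to which Yoneda's lemma applies. That lemma sees every natural morphism, whatever its origin.

Section~\ref{s:def} contains the definitions and Section~\ref{s:main} states the theorems. The two halves of the argument occupy Sections~\ref{s:reduced} and~\ref{s:blowups}, and they are joined in Section~\ref{s:proofs}. Section~\ref{s:comments} discusses the hypotheses and the sources of the methods. The appendix works through some examples.

\section{Definitions and notation}\label{s:def}

A \emph{variety} is a reduced separated scheme of finite type over an algebraically closed field~$k$. We write $D(X)$ for the bounded constructible derived category with coefficients in a field~$\Lambda$, in either of two contexts.
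\begin{description}
\item[\'Etale] The prime $\ell$ is invertible in $k$, and $\Lambda$ is a finite field of characteristic~$\ell$ or an algebraic extension of~$\mathbb{Q}_\ell$.
\item[Complex] We have $k=\mathbb{C}$, the field $\Lambda$ is arbitrary, and sheaves are algebraically constructible sheaves for the classical topology.
\end{description}
All functors are derived, and $\DD$ is Verdier duality. For a closed immersion $i\colon Z\to X$ we put $\Pi_Z=i_*i^*$ and $\Gamma_Z=i_*i^!$. We use the usual properties of the six operations, including finite-dimensionality of cohomology, biduality, and the K\"unneth formula
\begin{equation}\label{eq:kunneth}
E\boxtimes A\xrightarrow{\ \sim\ }\sHom(\pr_N^*\DD E,\pr_X^!A)\qquad(E\in D(N),\ A\in D(X));
\end{equation}
see \cite[Exp.~III]{SGA5} and \cite[\S3.4]{KS}.

\subsection*{Functors with parameters.}

A \emph{kernel} is an object $K\in D(Y\times X)$. For $A\in D(X\times T)$ we form the convolution
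\[
K\circ A=\pr_{YT!}(\pr_{YX}^*K\otimes\pr_{XT}^*A)\in D(Y\times T).
\]
Kernels form a bicategory under convolution, with identities $\delta_X=\Delta_!\Lambda$; see \cite[\S4]{HM}.

\begin{defn}
A \emph{parametrized functor} $F\colon X\pto Y$ consists of functors $F_T\colon D(X\times T)\to D(Y\times T)$, one for each variety~$T$, together with \emph{structure maps}
\[
s_{A,E}\colon F_T(A)\circ E\to F_{T'}(A\circ E)\qquad(E\in D(T\times T'))
\]
that are natural in $A$ and $E$, associative and unital. A \emph{natural morphism} $F\to G$ is a family of natural transformations $F_T\to G_T$ commuting with the structure maps. These form a vector space $\Nat(F,G)$.
\end{defn}

Convolution with $E$ is a composite of a pullback, a tensor product and a $!$-pushforward, all in the parameter. So a natural morphism is just a family compatible with these three operations. We omit $T$ from the notation whenever possible.

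Parametrized functors and natural morphisms form a $2$-category. An adjunction $L\dashv R$ in it gives the bijections of \emph{mates}
\begin{equation}\label{eq:mates}
\Nat(LF,G)\cong\Nat(F,RG),\qquad\Nat(FR,G)\cong\Nat(F,GL).
\end{equation}
The \emph{transform} $K\circ-$ is a parametrized functor with invertible structure maps. It therefore has a right adjoint in this $2$-category \cite{Ke}, the \emph{cotransform} $K\backslash-$, given for each $T$ by the ordinary right adjoint. The functors $f^*$, $f_!$, $K\otimes-$ and the shifts are transforms. The functors $f_*$, $f^!$, $\sHom(K,-)$ are cotransforms.

\begin{defn}
A \emph{standard functor} is a finite composite of transforms and cotransforms. Equivalently, it is a composite of functors $f^*$, $f_*$, $f_!$, $f^!$, $K\otimes-$ and $\sHom(K,-)$, for arbitrary maps $f$ and complexes~$K$.
\end{defn}

Since $\sHom(A,K)=\sHom(\DD K,\DD A)$, a word that also involves functors $\sHom(-,K)$ is a standard functor of $A$ or of $\DD A$.

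\subsection*{Obvious morphisms.}

\begin{defn}
The \emph{obvious morphisms} are the smallest class of natural morphisms between standard functors that
\begin{itemize}
\item contains the identities, the morphisms of transforms induced by maps of kernels, and the isomorphisms $K\circ(K'\circ-)\cong(K\circ K')\circ-$ and $\delta\circ-\cong\id$;
\item contains the units and counits of the adjunctions $K\circ-\dashv K\backslash-$;
\item is closed under horizontal and vertical composition, and under inverting its invertible members.
\end{itemize}
\end{defn}

Base change and projection morphisms, the maps $f_!\to f_*$, the boundary maps of localization triangles, and trace maps are all obvious. A mate of an obvious morphism is obvious.

\subsection*{Flags and roofs.}

\begin{defn}
A \emph{chain} in a variety $M$ is a sequence of open subsets $M=U_0\supset U_1\supset\dots\supset U_m=U$, with inclusions $j_a\colon U_a\to U_{a-1}$. A \emph{flag} $Z$ on the chain is a sequence of closed subsets $Z_a\subset U_a$. It defines two standard functors $U\pto M$:
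\[
\Theta^*_Z=\Pi_{Z_0}\,j_{1*}\,\Pi_{Z_1}\cdots j_{m*}\,\Pi_{Z_m},\qquad
\Theta^!_Z=\Gamma_{Z_0}\,j_{1!}\,\Gamma_{Z_1}\cdots j_{m!}\,\Gamma_{Z_m}.
\]
\end{defn}

If $Z'_a\subset Z_a$ for all $a$, there are obvious morphisms $\Theta^*_Z\to\Theta^*_{Z'}$ and $\Theta^!_{Z'}\to\Theta^!_Z$. Inserting an open set into the chain, with itself as its closed subset, changes neither functor.

A word $F\colon X\pto Y$ in $f^*,f_*,f_!,f^!$ determines a zigzag of varieties. Following \cite{Re}, we write $\roof(F)\to X\times Y$ for the limit of that zigzag. It does not distinguish $*$ from~$!$.

\section{Main theorems}\label{s:main}

The proofs are in Section~\ref{s:proofs}. The principal result is the following classification.

\begin{thm}\label{t:main}
Let $F,G\colon X\pto Y$ be any standard functors.
\begin{enumerate}
\item Every natural morphism $F\to G$ is obvious.
\item One can construct a flag $Z$ on a chain $M\supset\dots\supset U$, and a complex $B\in D(U)$, such that
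\[
\Nat(F,G[n])\cong H^n(M,\Theta^!_ZB)\qquad\text{for all }n.
\]
In particular, $\bigoplus_n\Nat(F,G[n])$ is finite-dimensional.
\item There are a variety $T$ and a complex $L\in D(X\times T)$ such that two natural morphisms $F\to G[n]$ are equal as soon as they agree on~$L$.
\end{enumerate}
\end{thm}

Thus all natural morphisms $F\to G$ are proportional exactly when one cohomology group has dimension at most one. If $\Lambda$ is finite, there are only finitely many of them, and every natural automorphism of a standard functor has finite order. The construction in (2) uses only compactifications and products of the given varieties and of~$\PP^1$.

Although we work with triangulated categories and no enhancement, natural morphisms admit long exact sequences.

\begin{thm}\label{t:exact}
Let $F_1\to F_2\to F_3\to F_1[1]$ be natural morphisms of standard functors whose value on each complex is a distinguished triangle, up to sign. For every standard $G$, both $\Nat(G,-)$ and $\Nat(-,G)$ turn it into a long exact sequence.
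\end{thm}

The ordinary roofs do not determine the space of morphisms, but they do determine its Euler characteristic.

\begin{thm}\label{t:index}
If $F,G\colon X\pto Y$ are words in $f^*,f_*,f_!,f^!$, then
\[
\sum_n(-1)^n\dim\Nat(F,G[n])=\chi_c\bigl(\roof(F)\times_{X\times Y}\roof(G)\bigr).
\]
\end{thm}

Finally, we settle the case singled out in \cite{Re}. Given arbitrary maps
\[
X=X_m\xrightarrow{f_m}X_{m-1}\to\dots\xrightarrow{f_1}X_0=Y
\]
and $\epsilon\in\{!,*\}^m$, put $F_\epsilon=(f_1)_{\epsilon_1}\cdots(f_m)_{\epsilon_m}$.

\begin{thm}\label{t:mixed}
Given $\epsilon$ and $\epsilon'$, let $\epsilon''_a={!}$ if $(\epsilon_a,\epsilon'_a)=(*,!)$, and let $\epsilon''_a=*$ otherwise. Then
\[
\Nat(F_\epsilon,F_{\epsilon'}[n])\cong H^n(Y,F_{\epsilon''}\Lambda).
\]
If $X$ is connected and nonempty, a natural morphism $F_\epsilon\to F_{\epsilon'}$ is unique up to a scalar, which can be read off from any one skyscraper sheaf. A nonzero one exists if and only if, for each $a$ with $\epsilon''_a={!}$, the closure of the image of $X$ in $X_a$ is proper over~$X_{a-1}$.
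\end{thm}

\section{Reduced forms}\label{s:reduced}

In this section we bring any pair of standard functors into a normal form, using obvious isomorphisms and mates.

\subsection*{Formal preliminaries.}

\begin{lem}\label{l:yoneda}
Let $G\colon X\pto Y$ be a parametrized functor.
\begin{enumerate}
\item Evaluation at $\delta_X$ is a bijection $\Nat(K\circ-,G)\to\Hom(K,G_X(\delta_X))$.
\item If $X=Y$ and $\Omega=\Delta_*\omega_X$, evaluation at $\Omega$ is a bijection $\Nat(G,\id)\to\Hom(G_X(\Omega),\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A natural morphism with value $\theta$ at $\delta_X$ must have value $s_{\delta,A}\,(\theta\circ A)$ at $A=\delta_X\circ A$. By associativity and unitality, this formula defines a natural morphism with value~$\theta$.

(2) For $A\in D(X\times T)$ and $E\in D(T\times X)$ we have $\Hom(A\circ E,\Omega)=\Hom(E,\DD A)$. By biduality, a map $A'\to A$ is therefore the same as a map $\Hom(A\circ E,\Omega)\to\Hom(A'\circ E,\Omega)$ natural in~$E$. If $\eta$ is a natural morphism with value $\theta$ at $\Omega$, then $\eta_A$ must be the map that sends $g\colon A\circ E\to\Omega$ to
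\[
G(A)\circ E\xrightarrow{s}G(A\circ E)\xrightarrow{G(g)}G(\Omega)\xrightarrow{\theta}\Omega.
\]
Conversely, this rule defines $\eta_A$ naturally in $A$. It commutes with the structure maps by their associativity, and taking $g=\id_\Omega$ shows that $\eta_\Omega=\theta$.
\end{proof}

In particular, every natural morphism between transforms is obvious.

\begin{lem}\label{l:commute}
Let $p$ be proper, let $v$ be an open immersion, and let $E\in D(N)$. The transforms $p_!$, $v^*$ and $E\boxtimes-$ are right adjoint to the transforms $p^*$, $v_!$ and $\pr_!(\DD E\otimes-)$ respectively. Each of the three commutes with the functors $\Pi_Z$, $\Gamma_Z$, $j_!$, $j_*$ and $j^*$, for closed subsets $Z$ and open immersions~$j$, after the evident base change. Moreover, $E\boxtimes-$ commutes with every standard functor. All of these isomorphisms are obvious.
\end{lem}

\begin{proof}
In each case the counit is a map of kernels. Its mate is the usual isomorphism $p_!\cong p_*$, $v^*\cong v^!$, or \eqref{eq:kunneth}. Commutation with a transform is an isomorphism of kernels, given by base change and the projection formula. Commutation with a cotransform follows by taking right adjoints in the corresponding statement for $p^*$, $v_!$ or $\pr_!(\DD E\otimes-)$.
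\end{proof}

Let $\II\in D(\PP^1)$ be the $*$-extension of the constant sheaf on $\Aff^1$. For $t=0,1$ put $\II_t=\Lambda_{\PP^1\setminus\{t\}}\otimes\II$. Then
\begin{equation}\label{eq:interval}
R\Gamma(\PP^1,\II)=\Lambda,\qquad R\Gamma(\PP^1,\II_t)=0.
\end{equation}

\begin{lem}\label{l:trade}
Let $Z\subset M$ be closed, and let $w$ be the inclusion of the complement of $\{1\}\times Z$ in $\PP^1\times M$. With $E=\II_0[1]$, there are obvious isomorphisms
\[
\Pi_Z\cong\pr_!\,w_!w^*(E\boxtimes-),\qquad\Gamma_Z\cong\pr_!\,w_*w^*(\DD E\boxtimes-).
\]
\end{lem}

\begin{proof}
Apply $\pr_!$ to the triangle $w_!w^*(\II_0\boxtimes\Lambda)\to\II_0\boxtimes\Lambda\to\Lambda_{\{1\}\times Z}$. The middle term dies by \eqref{eq:interval}, so $\pr_!w_!w^*(E\boxtimes\Lambda)\cong\Lambda_Z$. The projection formula gives the first isomorphism. Its right side is also the composite of $\pr^*$, $w_!w^*$ and $\pr_!(E\otimes-)$. Taking right adjoints gives the second.
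\end{proof}

\subsection*{The two roofs of a standard functor.}

\begin{prop}\label{p:roof}
Let $F\colon X\pto Y$ be standard, with $X$ and $Y$ proper. There are obvious isomorphisms
\[
F\cong p_!\,\Theta^*_Z\,Q\qquad\text{and}\qquad F\cong p'_!\,\Theta^!_{Z'}\,Q',
\]
where $Z$ and $Z'$ are flags in proper varieties, $p$ and $p'$ map these varieties to~$Y$, and $Q$ and $Q'$ have the form $v^*(E\boxtimes-)$ with $v$ an open immersion.
\end{prop}

\begin{proof}
We first make all intermediate varieties proper. Let $K\in D(X_2\times X_1)$, choose compactifications $u_i\colon X_i\to\bar X_i$, and let $\bar K$ be the extension of $K$ by zero. Then
\[
u_{2!}(K\circ-)u_1^*\cong\bar K\circ-,\qquad u_{1!}(K\backslash-)u_2^*\cong\Lambda_{X_1}\otimes(\bar K\backslash-).
\]
So it suffices to insert $u^*u_!\cong\id$ between consecutive letters of~$F$.

Next, we have
\begin{equation}\label{eq:letters}
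K\circ A\cong\pr_{X_2!}\,\Pi_\Delta(K\boxtimes A),\qquad K\backslash A\cong\pr_{X_1*}\,\Gamma_{\Delta}(\DD K\boxtimes A),
\end{equation}
where $\Delta$ is the partial diagonal in $X_2\times X_1\times X_1$ or $X_2\times X_1\times X_2$ respectively. The first formula is an isomorphism of kernels. For the second, write $K\circ-$ as $\pr_!(K\otimes-)\,\Pi_\Delta\,\pr_{X_1}^*$ on $X_2\times X_1\times X_2$ and take right adjoints.

Now remove every $\Gamma_\Delta$ by Lemma~\ref{l:trade}. Then $F$ is a composite of proper direct images, external products, and functors $\Pi_Z$ and $w_*w^*$. By Lemma~\ref{l:commute} we may move the proper direct images to the left, the external products to the right, and then each $w^*$ to the right as far as the external product. The result is the first form. Removing every $\Pi_\Delta$ instead gives the second.
\end{proof}

\subsection*{Shuffling two chains.}

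The next lemma deletes an open set from a chain. It realizes a homotopy fiber product as a direct image from a line.

\begin{lem}\label{l:merge}
Let $O=O_1\cup O_2$ be an open cover, with inclusions $O_1\cap O_2\xrightarrow{b}O_1\xrightarrow{a}O$, and let $Z\subset O_1$ be closed. There are closed subsets $V\subset\PP^1\times O$ and $W\subset\PP^1\times(O_1\cap O_2)$ and an obvious isomorphism
\[
a_*\,\Pi_Z\,b_*\cong\pr_!\,\Pi_V\,(ab)_*\,\Pi_W(\II\boxtimes-).
\]
\end{lem}

\begin{proof}
The set $Z'=Z\setminus O_2$ is closed in $O$, and $Z''=Z\cap O_2$ is closed in $O_1\cap O_2$. Put
\[
V=(\PP^1\times Z')\cup(\{1\}\times O),\qquad W=(\PP^1\times Z'')\cup(\{0\}\times(O_1\cap O_2)).
\]
Write $H$ for $a_*\Pi_Zb_*$ and also for its product with~$\PP^1$. Restriction to closed subsets gives obvious morphisms
\[
H\cong\pr_!H(\II\boxtimes-)\xrightarrow{\ \alpha\ }\pr_!\Pi_VH\,\Pi_W(\II\boxtimes-)\xleftarrow{\ \beta\ }\pr_!\Pi_V(ab)_*\Pi_W(\II\boxtimes-).
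\]
These are morphisms of triangulated functors. It is therefore enough to check that they are invertible on complexes $A$ that are supported on $Z''$, and on those that vanish on~$Z''$. Parameters play no role in the check.

Suppose that $A$ is supported on $Z''$. Then $\Pi_W$ does not change $\II\boxtimes A$, and $b_*A$ is supported on $Z$, so $\beta$ is invertible. The fiber of $\alpha$ is $\pr_!(\II_1\boxtimes(\Lambda_{O\setminus Z'}\otimes HA))$, which vanishes by \eqref{eq:interval}.

Suppose that $A$ vanishes on $Z''$. Then $\Pi_W(\II\boxtimes A)=\Lambda_{\{0\}}\boxtimes A$, and the two maps become
\[
HA\to\Pi_{Z'}HA\leftarrow\Pi_{Z'}(ab)_*A.
\]
The second is invertible because $Z'\subset Z$. The first is invertible because $\Pi_Zb_*A$ is supported on $Z'$, which is closed in~$O$.
\end{proof}

\begin{prop}\label{p:reduce}
Let $F,G\colon X\pto Y$ be standard, and let $\bar Y$ be a compactification of $Y$. There are two flags $Z,Z'$ \emph{on the same chain} $M\supset\dots\supset U$ in a proper variety, maps $p,p'\colon M\to\bar Y$, a complex $B\in D(U)$, and bijections
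\[
\Nat(F,G[n])\cong\Nat\bigl(p_!\Theta^*_Z,\ p'_!\Theta^!_{Z'}(B[n]\otimes-)\bigr)
\]
obtained by taking mates and composing with obvious isomorphisms.
\end{prop}

\begin{proof}
Shifts commute with everything, so we omit $n$. If $u$ and $v$ compactify $X$ and $Y$, then \eqref{eq:mates} gives
\begin{equation}\label{eq:compactify}
\Nat(F,G)\cong\Nat(v_!Fu^*,v_!Gu^*).
\end{equation}
So we may assume that $X$ and $Y$ are proper.

\emph{Step 1: a common open set.} Write $F\cong p_!\Theta^*_ZQ$ and $G\cong p'_!\Theta^!_{Z'}Q'$ by Proposition~\ref{p:roof}, with chains from $M$ to $U$ and from $M'$ to~$U'$. By Lemma~\ref{l:commute}, the functor $Q$ has a left adjoint $Q^L$ which is a transform. So $Q'Q^L$ is a transform, say $b_!(B\otimes a^*-)$, where $a$ and $b$ are the projections from $U'\times U$ to $U$ and $U'$. Taking mates twice gives
\[
\Nat(F,G)\cong\Nat\bigl(p_!\Theta^*_Za_*,\ p'_!\Theta^!_{Z'}b_!(B\otimes-)\bigr).
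\]
Factor $a$ through $M'\times U$ and $b$ through $U'\times M$, and move the proper projections to the left. Now both sides are given by flags in $M'\times M$, on chains that end at $U'\times U$. After renaming, we have the required form except that the two chains differ.

\emph{Step 2: a common chain.} The two chains generate a finite distributive lattice of open sets. Refine both to maximal chains in it. Maximal chains correspond to linear extensions of a finite poset, and any two linear extensions differ by adjacent transpositions. So we can pass from the first chain to the second by moves that replace $O\supset O_1\supset O_1\cap O_2$ by $O\supset O_2\supset O_1\cap O_2$, where $O=O_1\cup O_2$.

For each move, delete $O_1$ by Lemma~\ref{l:merge} and insert $O_2$. Then move $\pr_!$ to the left and $\II\boxtimes-$ to the right. In the end we obtain
\[
\Theta^*_Z\cong\pr_!\,\Theta^*_{Z^+}(E\boxtimes-),
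\]
where $E$ lives on $N=(\PP^1)^r$ and $Z^+$ is a flag on the product of $N$ with the chain of~$Z'$. Take the mate with respect to $E\boxtimes-$. This replaces the target by
\[
p'_!\Theta^!_{Z'}\bigl(B\otimes\pr_!(\DD E\otimes-)\bigr)\cong(p'\pr)_!\,\Theta^!_{N\times Z'}\bigl((\DD E\boxtimes B)\otimes-\bigr),
\]
and the two flags now lie on the same chain.
\end{proof}

\section{Simplification via blow-ups}\label{s:blowups}

The difficulty in mapping out of $\Theta^*_Z$ is that $j_*$ does not commute with restriction to a closed subset. We show that it does so after enough blowing up. Throughout this section $U$ is open in a variety~$M$.

\subsection*{A vanishing theorem.}

Let $Z\subset U$ be closed. Choose ideals $\fa,\fb\subset\mathcal{O}_M$ such that the zero set of $\fa$ meets $U$ in $Z$, and the zero set of $\fb$ is $M\setminus U$. Let $\pi_N\colon M_N\to M$ be the blow-up of $\fa+\fb^N$, and let $j_N\colon U\to M_N$ be the inclusion. Let $C_N\subset M_N$ be the zero set of the ideal $\fa\,(\fa+\fb^N)^{-1}$. Then $C_N\cap U=Z$. Put
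\[
\phi_N=\pi_{N!}\,\Pi_{C_N}\,j_{N*}.
\]

\begin{prop}\label{p:vanish}
If $A\in D(U)$ vanishes on $Z$, then $\phi_N(A)=0$ for all large~$N$.
\end{prop}

\begin{proof}
An $\ell$-adic complex vanishing on $Z$ has an integral model vanishing on~$Z$. Reduction modulo the maximal ideal commutes with $\phi_N$ and detects vanishing. So in the \'etale context we may assume that $\Lambda$ is finite.

\emph{Step 1: the monomial case.} Suppose that $M$ is smooth, and that $\fa$ and $\fb$ are invertible with zero sets in a strict normal crossings divisor. Suppose that $A$ is the extension by zero of a local system on the complement of the divisor, and that this local system is constant in the \'etale context. Take $N$ larger than all the multiplicities of~$\fa$.

We compute the stalk at a closed point. Working \'etale or analytically locally, we may take it to be the origin of $M=\Aff^d$, with the divisor a union of coordinate hyperplanes, $\fa=(\prod z_i^{\alpha_i})$ and $\fb=(\prod z_i^{\beta_i})$. Up to an invertible factor, $\fa+\fb^N$ is the ideal $(y,x)$, where
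\[
y=\prod_{\beta_i=0}z_i^{\alpha_i},\qquad x=\prod_{\beta_i>0}z_i^{N\beta_i-\alpha_i}.
\]
These monomials involve disjoint sets of variables, and $U=\{x\ne0\}$. The set $C_N$ is the locus $u=0$ in the chart $W=\{y=ux\}\subset\Aff^d\times\Aff^1$. If $y=1$, it is empty. Otherwise its only point above the origin is the origin of $W$, and we must show that $j_{N*}A$ vanishes there.

Let $\mathbb{G}_m$ act on $W$ with weight $1$ on the variables in $y$, weight $\deg y$ on $u$, and weight $0$ on the other variables. This contracts $W$ onto its fixed locus by a projection $q\colon W\to W_0$. We have $U=q^{-1}(U_0)$, where $U_0=U\cap W_0$ lies in~$Z$. Let $j_0\colon U_0\to W_0$ be the inclusion.

The complexes $A$ and $j_{N*}A$ are equivariant; in the complex context, they are conic for $\mathbb{R}_{>0}$. The contraction lemma says that, for such a complex on a cone with positive weights, $q_*$ agrees with restriction to the fixed locus \cite[Lemma~6]{Br}, \cite[Proposition~3.7.5]{KS}. Applying it on $W$ and on $U$ gives
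\[
(j_{N*}A)|_{W_0}\cong q_*j_{N*}A\cong j_{0*}q_*A\cong j_{0*}(A|_{U_0})=0.
\]

\emph{Step 2: d\'evissage.} If $\rho\colon M'\to M$ is proper and we pull back $U$, $\fa$ and $\fb$, then the blow-up $M'_N$ maps to $M_N$, and $C'_N$ is the preimage of $C_N$. So $\phi_N\rho_*\cong\rho_*\phi'_N$ by proper base change. Hence the proposition holds for proper direct images of the complexes in Step~1. Call these complexes \emph{elementary}.

Any $A$ vanishing on $Z$ is an iterated extension of shifts of sheaves $s_!\mathcal{L}$. Here $s\colon S\to U\setminus Z$ is a smooth connected locally closed subvariety and $\mathcal{L}$ is a local system. In the complex context, blow up $\fa\fb$ on the closure of $S$ in $M$ and resolve singularities. This shows that $s_!\mathcal{L}$ is elementary, and we are done.

In the \'etale context, de Jong's theorem \cite[Theorem~4.1]{dJ} gives a smooth alteration $\rho$ of that blow-up such that $\rho^{-1}(S)$ is the complement of a strict normal crossings divisor and $\rho^*\mathcal{L}$ is constant. The map from $s_!\mathcal{L}$ to the elementary complex $s_!\rho_*\rho^*\mathcal{L}$ is injective on $\mathcal{H}^0$. Its cone $A_1$ therefore lies in $D^{\ge0}$. It also vanishes on $Z$, and $\phi_N(s_!\mathcal{L})\cong\phi_N(A_1)[-1]$ for large~$N$.

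By induction on $n\geq0$, it follows that every $A\in D^{\ge0}$ vanishing on $Z$ has $\phi_N(A)\in D^{\ge n}$ for all large~$N$. Since the cohomological amplitude of $\phi_N$ is bounded in terms of $\dim M$ alone, this proves the proposition.
\end{proof}

\subsection*{Approximating a flag.}

A \emph{model} is a proper map $\pi\colon\tilde M\to M$ of varieties that is an isomorphism over $U$ and for which $\tilde\jmath\colon U\to\tilde M$ is dense. Models form a cofiltered poset with surjective transition maps. Let $\widehat U$ be the limit of their underlying spaces. It is a spectral space, a relative Riemann--Zariski space in the sense of \cite{Te}, and it surjects onto each model.

A subset $C\subset\widehat U$ is \emph{basic} if it is the preimage of a closed subset $\tilde C$ of some model. Every closed subset is an intersection of basic ones. The complement of a basic set is quasi-compact. Consequently:
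\begin{quote}
$(*)$\quad A filtered family of basic sets is cofinal among the basic sets that contain its intersection.
\end{quote}

For basic $C$, define standard functors $U\pto M$ by
\[
\Phi_C=\pi_!\,\Pi_{\tilde C}\,\tilde\jmath_*,\qquad\Psi_C=\pi_!\,\Gamma_{\tilde C}\,\tilde\jmath_!.
\]
By Lemma~\ref{l:commute}, they do not depend on the model. The identifications are characterized by being the identity over $U$ and by respecting the maps $\id\to\Pi_{\tilde C}$ and $\Gamma_{\tilde C}\to\id$, so they are transitive. For $C'\subset C$ there are transition maps $\Phi_C\to\Phi_{C'}$ and $\Psi_{C'}\to\Psi_C$, which Verdier duality exchanges.

For an arbitrary closed $C$, let $\Phi_C$ be the ind-system and $\Psi_C$ the pro-system indexed by the basic sets $C_1\supset C$. We regard them as parametrized functors with values in $\operatorname{Ind}D(M\times T)$ and $\operatorname{Pro}D(M\times T)$. A natural morphism from $\Phi_C$ to an ordinary parametrized functor $G$ is then an element of $\varprojlim\Nat(\Phi_{C_1},G)$. The dual statement holds for $\Psi_C$, and both persist after composition with standard functors.

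An inclusion $j\colon U\to U'$ of open subsets of $M$ induces a map $r\colon\widehat U\to\widehat{U'}$, by taking the closure of $U$ in each model of~$U'$. For closed $C\subset\widehat{U'}$ we have
\begin{equation}\label{eq:open}
\Phi_{r^{-1}C}\cong\Phi_C\,j_*,\qquad\Psi_{r^{-1}C}\cong\Psi_C\,j_!.
\end{equation}
This is immediate for basic $C$, and follows in general from~$(*)$.

For closed $Z\subset U$, let $\bar Z$ be its closure in $\widehat U$. For a flag $Z$ on a chain ending at $U$, put
\[
C(Z)=\bigcap_ar_a^{-1}(\bar Z_a),\qquad\text{where } r_a\colon\widehat U\to\widehat{U_a}.
\]

\begin{prop}\label{p:approx}
There are isomorphisms $\Theta^*_Z\cong\Phi_{C(Z)}$ and $\Theta^!_Z\cong\Psi_{C(Z)}$, compatible with shrinking the flag.
\end{prop}

\begin{proof}
We claim that, for closed subsets $C\subset\widehat U$ and $Z\subset U$, both maps in
\begin{equation}\label{eq:closed}
\Phi_{C\cap\bar Z}\longrightarrow\Phi_{C\cap\bar Z}\,\Pi_Z\longleftarrow\Phi_C\,\Pi_Z
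\end{equation}
are isomorphisms. The second is one because $\tilde\jmath_*\Pi_ZA$ is supported on the closure of $Z$ in every model.

For the first, it suffices to show that the ind-object $\Phi_{C\cap\bar Z}(A)$ is zero when $A\in D(U\times T)$ vanishes on $Z\times T$. Let $C_1\supset C\cap\bar Z$ be basic, defined on a model $\pi\colon\tilde M\to M$. Form the blow-ups and the sets $C_N$ of Proposition~\ref{p:vanish} over $\tilde M$. These blow-ups are models, and their formation commutes with the product by~$T$. The basic set $C_1\cap C_N$ still contains $C\cap\bar Z$, and
\[
\Phi_{C_1\cap C_N}(A)=\pi_!\,\Pi_{\tilde C_1}\,\phi_N(A)=0
\]
for large $N$. This proves the claim.

By Verdier duality, the maps $\Psi_{C\cap\bar Z}\leftarrow\Psi_{C\cap\bar Z}\Gamma_Z\to\Psi_C\Gamma_Z$ are isomorphisms as well. Now induct along the chain, starting from $\widehat{U_0}=M$ and alternating \eqref{eq:closed} or its dual with \eqref{eq:open}. Every step is compatible with shrinking the closed sets.
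\end{proof}

\begin{lem}\label{l:intersect}
For closed subsets $Z,Z'\subset U$ we have $\bar Z\cap\bar Z'=\overline{Z\cap Z'}$ in~$\widehat U$.
\end{lem}

\begin{proof}
Let $\xi\notin\overline{Z\cap Z'}$. Choose a model in which the image $m$ of $\xi$ is outside the closure of $Z\cap Z'$. In this model, let $\fa$ and $\fa'$ be the ideals of the closures of $Z$ and $Z'$, and let $\fb$ be the ideal of the complement of~$U$. Near $m$ we have $\fb^N\subset\fa+\fa'$ for some~$N$.

The blow-up of $\fa+\fa'+\fb^N$ is a model. Above a neighborhood of $m$, it is covered by charts on which this ideal is generated by a section of $\fa$ or of~$\fa'$. That section is a unit on the part of the chart lying in $U$. So each chart misses $Z$ or $Z'$, and $\xi\notin\bar Z\cap\bar Z'$.
\end{proof}

\subsection*{Morphisms between flags.}

Let $Z$ and $Z'$ be flags on the same chain $M\supset\dots\supset U$. Let $p,p'\colon M\to Y$ be proper, and let $B\in D(U)$. Define a third flag by
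\begin{equation}\label{eq:third}
Z''_0=Z_0\cap Z'_0\cap\{p=p'\},\qquad Z''_a=Z_a\cap Z'_a\quad(a>0).
\end{equation}
The functors $p_!$ and $p'_!$ agree on complexes supported on $\{p=p'\}$. So composition with $\Theta^*_Z\to\Theta^*_{Z''}$ and $\Theta^!_{Z''}\to\Theta^!_{Z'}$ defines a map
\[
\iota\colon\Nat\bigl(p_!\Theta^*_{Z''},\,p_!\Theta^!_{Z''}(B\otimes-)\bigr)\to\Nat\bigl(p_!\Theta^*_Z,\,p'_!\Theta^!_{Z'}(B\otimes-)\bigr).
\]
The units of adjunction give a section $e\colon\Lambda\to\Theta^*_{Z''}\Lambda$. Evaluating a natural morphism on the constant sheaf and applying it to $e$ defines a map
\[
\operatorname{ev}\colon\Nat\bigl(p_!\Theta^*_{Z''},\,p_!\Theta^!_{Z''}(B\otimes-)\bigr)\to H^0(M,\Theta^!_{Z''}B).
\]

\begin{prop}\label{p:local}
The maps $\iota$ and $\operatorname{ev}$ are bijective.
\end{prop}

\begin{proof}
Let $C$ and $C'$ run over the basic sets containing $C(Z)$ and $C(Z')$. Let $C''$ be the part of $C\cap C'$ lying over $\{p=p'\}$. By Lemma~\ref{l:intersect} and $(*)$, the sets $C''$ are cofinal among the basic sets containing $C(Z'')$. By Proposition~\ref{p:approx}, the maps $\iota$ and $\operatorname{ev}$ are then the inverse limits of the maps defined in the same way with $\Phi_C,\Psi_{C'},\Phi_{C''},\Psi_{C''}$ in place of the flags. The section $e$ is respected, because it is the restriction of the unit $\Lambda\to\Phi_{\widehat U}\Lambda$.

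It therefore suffices to treat one pair $C,C'$. Choose a model $\tilde M$ on which both are defined. We regard $C$, $C'$, $C''$ as subsets of $\tilde M$, and $p$, $p'$ as maps out of $\tilde M$. Given $\theta\colon\Lambda_{C''}\to\tilde\jmath_!B$, multiplication by $\theta$ is a map
\[
\Pi_{C''}\tilde\jmath_*A\to\tilde\jmath_!B\otimes\tilde\jmath_*A=\tilde\jmath_!(B\otimes A),
\]
which factors uniquely through $\Gamma_{C''}\tilde\jmath_!(B\otimes A)$. Applying $p_!$ gives a natural morphism $c(\theta)$, and $\operatorname{ev}c(\theta)=\theta$. We will show that $\iota c$ is bijective. The same statement for the data $(C'',C'',p,p)$ says that $c$ is bijective, and the proposition follows.

Taking mates and using Lemma~\ref{l:yoneda}(1), we have
\begin{align*}
\Nat\bigl(p_!\Pi_C\tilde\jmath_*,\ p'_!\Gamma_{C'}\tilde\jmath_!(B\otimes-)\bigr)
&\cong\Nat\bigl(\Pi_{C'}p'^*p_!\Pi_C,\ \tilde\jmath_!B\otimes-\bigr)\\
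&\cong\Hom_{\tilde M\times\tilde M}\bigl(\Lambda_{C'\times_YC},\ \Delta_!\tilde\jmath_!B\bigr).
\end{align*}
On kernels, the counit $p'^*p'_!\to\id$ is restriction to the diagonal. So these bijections carry $\iota c(\theta)$ to the composite of the restriction $\Lambda_{C'\times_YC}\to\Delta_!\Lambda_{C''}$ with $\Delta_!\theta$. Since $\Delta^{-1}(C'\times_YC)=C''$, this is the adjunction bijection for $\Delta^*\dashv\Delta_!$.
\end{proof}

\begin{prop}\label{p:cap}
Every natural morphism $p_!\Theta^*_Z\to p'_!\Theta^!_{Z'}(B\otimes-)$ is obvious.
\end{prop}

\begin{proof}
The map $\iota$ preserves obvious morphisms. So by Proposition~\ref{p:local}, it suffices to realize each $\theta\colon\Lambda_M\to\Theta^!_{Z''}B$ as the evaluation of an obvious morphism.

For a fixed complex $B_1$, a closed subset $S$ and an open immersion $j$, there are obvious morphisms of functors of~$A_1$:
\begin{gather*}
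\Gamma_SB_1\otimes\Pi_SA_1\cong\Gamma_SB_1\otimes A_1\xleftarrow{\ \sim\ }\Gamma_S(\Gamma_SB_1\otimes A_1)\to\Gamma_S(B_1\otimes A_1),\\
j_!B_1\otimes j_*A_1\cong j_!(B_1\otimes A_1).
\end{gather*}
Composing them along the flag gives an obvious morphism
\[
\mu\colon\Theta^!_{Z''}B\otimes\Theta^*_{Z''}(-)\to\Theta^!_{Z''}(B\otimes-).
\]
By induction along the flag, $\mu\,(1\otimes e)$ is the identity of $\Theta^!_{Z''}B$. At a step of the first kind this can be checked after composing with $\Gamma_SB_1\to B_1$, and at a step of the second kind after applying~$j^*$. Hence $p_!(\mu\,(\theta\otimes1))$ is an obvious morphism whose evaluation is~$\theta$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\subsection*{Proof of Theorem \ref{t:main}.}

The bijections of Proposition~\ref{p:reduce} preserve obvious morphisms in both directions. So (1) follows from Proposition~\ref{p:cap}. Part (2) follows from Proposition~\ref{p:local}, with the flag \eqref{eq:third}.

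For (3), we may assume by \eqref{eq:compactify} that $X$ and $Y$ are proper. By Propositions~\ref{p:roof} and~\ref{p:approx}, $F$ is isomorphic to the ind-system of the functors $p_!\Phi_CQ$, with $C$ basic. Each of these has the form $K_C\circ(L_C\backslash-)$, because $p_!\pi_!\Pi_{\tilde C}$ is a transform and $\tilde\jmath_*Q$ is a cotransform. Here $L_C\in D(X\times T_C)$, where $T_C$ is a model on which $C$ is defined. By \eqref{eq:mates} and Lemma~\ref{l:yoneda}(1),
\begin{equation}\label{eq:limit}
\Nat(F,H)\cong\varprojlim_C\Hom\bigl(K_C,H_{T_C}(L_C)\bigr)
\end{equation}
for every parametrized functor $H$. The $C$-component of a natural morphism depends only on its value at~$L_C$.

The kernels of the projections in \eqref{eq:limit} form a filtered family of subspaces of $\bigoplus_n\Nat(F,G[n])$, with zero intersection. This space is finite-dimensional by (2), so one of the kernels is zero. Take $L=L_C$ for that~$C$. \qed

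\subsection*{Proof of Theorem \ref{t:exact}.}

Again we may assume that $X$ and $Y$ are proper. Formula \eqref{eq:limit}, applied to $G$, expresses $\Nat(G,-)$ as a cofiltered limit of functors that turn the triangle into long exact sequences of finite-dimensional vector spaces. Such a limit is exact.

Dually, $G$ is isomorphic to a pro-system of functors $p'_!\Psi_CQ'$, each of the form $K_C\backslash(L_C\circ-)$. By \eqref{eq:mates} and Lemma~\ref{l:yoneda}(2),
\[
\Nat(H,G)\cong\varprojlim_C\Hom\bigl(K_C\circ H(L_C\backslash\Omega),\ \Omega\bigr)
\]
naturally in $H$. The same argument applies. \qed

\subsection*{Proof of Theorem \ref{t:index}.}

Laumon's theorem says that $f_*$ and $f_!$ induce the same map on Grothendieck groups, since $k$ is algebraically closed. See \cite{La}, and \cite[Theorem~9.2]{Zh} for finite coefficients. It also holds in the complex context. Indeed, after compactifying, blowing up and stratifying, it reduces to the vanishing of the class of $i^*j_*A$ along a principal divisor. That complex is the fiber of an endomorphism of the nearby cycles, namely monodromy minus the identity.

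It follows that, on Grothendieck groups, $\Gamma_Z$ agrees with $\Pi_Z$, and $\DD$ commutes with $f_!$, $\Pi_Z$ and $\boxtimes$. Hence $\DD$ commutes with convolution. Stratifying by smooth varieties shows that $\DD$ fixes the class of the constant sheaf on any subvariety.

By \eqref{eq:letters}, the cotransform $K\backslash-$ acts on Grothendieck groups as convolution with the transpose of $\DD K$. So every standard functor $F$ acts as convolution with the class $\kappa(F)=[F_X(\delta_X)]$. Put
\[
\langle F,G\rangle=\chi_c\bigl(Y\times X,\ \DD\kappa(F)\otimes\kappa(G)\bigr).
\]
This number is unchanged by both operations \eqref{eq:mates}, with $L$ a transform. In each case, the projection formula identifies both sides with the Euler characteristic of the same threefold tensor product. So we may compute it for the pair of functors in Proposition~\ref{p:reduce}. There it equals $\chi_c(U\cap\bigcap_aZ''_a,B)$. By Laumon's theorem this is $\chi(M,\Theta^!_{Z''}B)$. Therefore
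\[
\sum_n(-1)^n\dim\Nat(F,G[n])=\langle F,G\rangle
\]
for all standard $F$ and $G$. For a word in $f^*,f_*,f_!,f^!$, the class $\kappa(F)$ is the direct image of the constant sheaf on $\roof(F)$. It is fixed by $\DD$, and the formula follows. \qed

\subsection*{Proof of Theorem \ref{t:mixed}.}

Put $\bar X_0=Y$, and inductively factor $X_a\to\bar X_{a-1}$ as a dense open immersion $X_a\to\bar X_a$ followed by a proper map. Let $M=\bar X_m$, with its map $p\colon M\to Y$, and let $U_a\subset M$ be the preimage of~$X_a$. This is a chain ending at $X$, and each $U_a\to X_a$ is proper. So
\[
F_\epsilon\cong p_!\,(j_1)_{\epsilon_1}\cdots(j_m)_{\epsilon_m}.
\]
With $S_a=U_{a-1}\setminus U_a$, there are triangles
\begin{equation}\label{eq:triangles}
j_{a!}\to j_{a*}\to\Pi_{S_a}j_{a*},\qquad\Gamma_{S_a}j_{a!}\to j_{a!}\to j_{a*}.
\end{equation}
Consider source words whose $a$th letter is a term of the first triangle, and target words whose $a$th letter is a term of the second, for each~$a$. We claim that there are no nonzero natural morphisms of any degree if, for some $a$, the two $a$th letters are
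\[
(j_{a!},\ \Gamma_{S_a}j_{a!})\qquad\text{or}\qquad(\Pi_{S_a}j_{a*},\ j_{a*}).
\]

By Theorem~\ref{t:exact}, we may assume that at every other position $b$ the source has $j_{b*}$ or $\Pi_{S_b}j_{b*}$, and the target has $j_{b!}$ or $\Gamma_{S_b}j_{b!}$. If this also holds at position $a$, the words have the form $p_!\Theta^*_Z$ and $p_!\Theta^!_{Z'}$. By Proposition~\ref{p:local}, shrinking $Z$ or $Z'$ without changing $Z\cap Z'$ induces a bijection on natural morphisms. So if the target has $\Gamma_{S_a}j_{a!}$, the map $j_{a*}\to\Pi_{S_a}j_{a*}$ in the source induces a bijection. If the source has $\Pi_{S_a}j_{a*}$, the map $\Gamma_{S_a}j_{a!}\to j_{a!}$ in the target induces a bijection. The claim now follows from \eqref{eq:triangles}.

Thus, at each position with $\epsilon_a={!}$, we may change first the target and then the source to $*$ without affecting the natural morphisms. Writing $j\colon X\to M$ for the inclusion, we get
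\[
\Nat(F_\epsilon,F_{\epsilon'}[n])\cong\Nat(p_!j_*,F_{\epsilon''}[n])\cong\Nat(p_!,F_{\epsilon''}j^*[n]).
\]
The graph of each inclusion $U_a\to M$ is closed in $U_a\times M$. So the value of $F_{\epsilon''}j^*$ on $\delta_M$ is the complex $(j_1)_{\epsilon''_1}\cdots(j_m)_{\epsilon''_m}\Lambda$, placed on the graph of~$p$. Lemma~\ref{l:yoneda}(1) now identifies the last group with $H^n(Y,F_{\epsilon''}\Lambda)$.

By left exactness, $H^0(Y,F_{\epsilon''}\Lambda)$ is a subspace of $H^0(X,\Lambda)$, which is $\Lambda$ when $X$ is connected. Viewed on $X_a$, the section $1$ is supported on the closure of the image of~$X$. So it lies in this subspace exactly under the stated properness condition. When the condition holds, the map $f_{a!}\to f_{a*}$ is invertible on the complexes to which it is applied, for each $a$ with $\epsilon''_a={!}$. These inverses and the remaining maps $f_{a!}\to f_{a*}$ then compose to a natural morphism $F_\epsilon\to F_{\epsilon'}$ that is the identity on skyscrapers. It spans the space. \qed

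\section{Comments}\label{s:comments}

\subsection*{The role of parameters.}

Naturality in the sheaf alone is too weak for any of our conclusions about finiteness. For coherent sheaves, related pathologies appear in \cite{CS}.

\begin{ex}
Take $X=\Aff^1_{\mathbb{C}}$ in the \'etale context, with $\Lambda$ finite. Let $F(A)$ be the stalk at $0$. Let $G(A)=i^*j_*j^*A[1]$, where $i$ is the inclusion of the point $1$ and $j$ is its complement. Then $\Nat(F,G)=0$ by Lemma~\ref{l:yoneda}(1), because $F(\delta)$ and $G(\delta)$ have disjoint supports.

On the other hand, $G(A)$ is the cone of $t-1$ on the geometric generic stalk $A_{\bar\eta}$, where $t$ generates the inertia group at~$1$. Every element $g$ of the Galois group of $\mathbb{C}(x)$ therefore gives a transformation of ordinary functors
\[
A_0\to A_{\bar\eta}\xrightarrow{\ g\ }A_{\bar\eta}\to G(A).
\]
Evaluating on direct images of constant sheaves under Galois covers unramified at $0$ and $1$, we see that these span an infinite-dimensional space.
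\end{ex}

\subsection*{What is not proved.}

Our functors have one variable. An expression in several sheaves is covered when all but one of them are held fixed and that one occurs once on each side. We do not classify transformations that are natural in several variables at once. Nor do we treat quasicoherent sheaves, where the localization triangles used throughout are not available in this form.

\subsection*{Sources of the methods.}

The roof, and the idea of comparing two roofs through their fiber product, come from \cite{Re}. Functors with parameters are used systematically in \cite[Appendix~B]{AG}, and lax transformations of six-functor formalisms are studied in \cite{CLL}. Lemma~\ref{l:yoneda} is a form of the enriched Yoneda lemma. Using $\Aff^1$ as an interval is standard in motivic homotopy theory. Proposition~\ref{p:vanish} is closely related to the theory of tubular neighborhoods \cite{Fu} and to Milnor excision \cite{BM,EHIK}, and we claim little novelty for it by itself.

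\appendix
\section{User guide}

To compare two maps $F\to G$, first check that each construction makes sense with an extra factor $T$, and that it commutes with pullback, $!$-pushforward and tensor product in that factor. Then compute $\Nat(F,G)$. If it has dimension one, the maps agree as soon as they take the same nonzero value on one example. It is often quicker to use mates, Theorem~\ref{t:exact} and Proposition~\ref{p:local} directly than to follow the general reduction.

\subsection*{Links.}

Let $i\colon Z\to X$ be closed with complement $j$, and let $\lambda=i^*j_*$. We have $i_*\lambda=\Pi_Zj_*\cong\Gamma_Zj_![1]$. So Proposition~\ref{p:local} gives
\[
\Nat(\lambda,\lambda[n])\cong H^n(Z,i^*j_*\Lambda).
\]
Thus the natural endomorphisms of $\lambda$ are the scalars exactly when the punctured tubular neighborhood of $Z$ is connected.

\subsection*{Balmer's example.}

For $f\colon\mathbb{G}_m\sqcup\{0\}\to\Aff^1$, the functor $f^*f_*f^*$ has two different obvious endomorphisms, as Balmer observed (see \cite{Re}). We can now count all of its endomorphisms. The functor is $j^*$ on $\mathbb{G}_m$ and $i^*\oplus\lambda j^*$ at the origin. Each of the three summands has only scalar endomorphisms. Lemma~\ref{l:yoneda} gives $\Nat(i^*,\lambda j^*)=\Lambda$, and a mate gives $\Nat(\lambda j^*,i^*)=\Nat(\lambda,i^*j_!)=0$. So the endomorphism algebra has dimension four.

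\subsection*{The functors $f_*g_!$ and $f_!g_*$.}

Let $X\xrightarrow{g}X'\xrightarrow{f}Y$ with $X$ connected and nonempty. By Theorem~\ref{t:mixed}, a nonzero natural morphism $f_!g_*\to f_*g_!$ exists exactly when $g$ is proper. A nonzero one in the other direction exists exactly when the closure of $g(X)$ is proper over~$Y$. Each is unique up to a scalar. Outside these cases the two functors are incomparable, as Reich suspected.

\end{document}
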